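\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[A short proof of ergodicity]{A Short Proof of Ergodicity for Stochastic Curve Shortening Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic curve shortening flow, invariant measure, synchronous coupling.}

\begin{abstract}
We give an elementary proof of the theorem of Es-Sarhir and von Renesse that curve shortening flow of graphs with additive noise is ergodic. Two solutions driven by the same noise contract at a rate inversely proportional to their $H^1$-energy. The mean energy grows at most linearly in time, so the solutions approach each other because $\int^\infty dt/t$ diverges. Neither the lower bound technique nor moment estimates for the invariant measure are needed. The same two estimates also give a direct construction of the solution.
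\end{abstract}

\maketitle

\section{Introduction}

\noindent Randomly perturbed curvature flows describe phase boundaries subject to thermal fluctuations, cf.\ \cite{KO}. For a planar graph with fixed end points and additive forcing, the model is
\begin{equation}\label{model}
du=\frac{u''}{1+(u')^2}\,dt+Q\,dW_t=(\arctan u')'\,dt+Q\,dW_t
\end{equation}
on $(0,1)$ with zero boundary values. Primes denote space derivatives, $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, and $Q:U\to H^1_0(0,1)$ is an arbitrary Hilbert--Schmidt operator. The main theorem of Es-Sarhir and von Renesse \cite[Theorem 4.1]{ER} states that the associated semigroup on $L^2(0,1)$ has exactly one invariant probability measure, which attracts the time averages of every initial law. The difficulty is that the noise may be degenerate, while the diffusivity $1/(1+(u')^2)$ has no positive lower bound.

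\smallskip
The proof in \cite{ER} rests on the lower bound criterion of Komorowski, Peszat and Szarek \cite{KPS}. Its verification takes a gradient maximum principle for the deterministic flow, a comparison with that flow when the noise is small, and a covering argument. The extension by Gess and T\"olle \cite{GT} also builds on \cite{KPS}.

A second approach, the one closest to ours, starts from an inequality of Es-Sarhir, von Renesse and Stannat \cite[Section 3]{ERS}. It shows that two solutions $u,v$ with the same noise contract in $L^2$ at rate at least
\[
\bigl(1+\|u\|_{H^1}^2+\|v\|_{H^1}^2\bigr)^{-1}.
\]
This has been combined with stationary or time averaged moment bounds for the $H^1$-norm. In \cite{ERS} such bounds come from second order estimates for the invariant measures of Galerkin systems, and the ergodicity theorem is itself an input. Liu and T\"olle \cite{LT} deduce uniqueness of the invariant measure from an inequality of this type under a coercivity assumption, which \eqref{model} violates. Seib, Stannat and T\"olle \cite{SST} treat a class containing \eqref{model} by means of refined second order moment estimates.

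\smallskip
Our observation is that ergodicity requires no such bound. The crude estimate $\E\|u_t\|_{H^1}^2\le C(1+t)$, which is needed anyway to construct the solution, leaves a contraction rate of order $1/t$, and this is not integrable. The whole ergodicity proof then fits into the short Section \ref{secerg}. It gives convergence without time averaging, but not the polynomial rates of \cite{ERS,SST}.

\smallskip
In order to use no result of the papers above, we first construct the semigroup in Section \ref{secwp}. The contraction inequality helps here too: it makes the Galerkin approximations a Cauchy sequence, so that weak compactness, Minty's argument and the infinite dimensional It\^o formula can all be omitted. The well-posedness theory of \cite{ER} for multiplicative noise is not considered.

\section{Well-Posedness for Additive Noise}\label{secwp}

\subsection{\small\sc Solutions for regular initial data}
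Let $H=L^2(0,1)$ with norm $\|\cdot\|$, and let $V=H^1_0(0,1)$ with $\|v\|_V^2=\|v\|^2+\|v'\|^2$. In the triple $V\subset H\subset V^*$ we write $\la\cdot,\cdot\ra$ both for the inner product of $H$ and for the duality. The norm of $L^1(0,1)$ is $\|\cdot\|_1$. Since $v(0)=0$,
\begin{equation}\label{poincare}
\|v\|\le\sup|v|\le\|v'\|_1,\qquad v\in V.
\end{equation}
The process $QW$ is a continuous $V$-valued Wiener process on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$. The drift $A:V\to V^*$ and its dissipation $D$ are defined by
\begin{gather*}
\la Au,v\ra=-\int_0^1(\arctan u')\,v',\\
D(u,v)=-\la Au-Av,u-v\ra=\int_0^1(\arctan u'-\arctan v')(u'-v')\ge0 .
\end{gather*}
As $\arctan$ is $1$-Lipschitz and bounded by $\pi/2$, the map $A$ is Lipschitz and bounded, and
\begin{equation}\label{Acont}
\|Au-Av\|_{V^*}^2\le\|\arctan u'-\arctan v'\|^2\le\pi\|u'-v'\|_1 .
\end{equation}
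We use the same notion of solution as \cite{ER}.

\begin{defi}
A solution of \eqref{model} starting at $x\in V$ is a continuous adapted $H$-valued process $u$, belonging to $L^2([0,T]\times\Omega;V)$ for every $T$, such that almost surely
\[
u_t=x+\int_0^tAu_s\,ds+QW_t\quad\text{in }V^*,\qquad t\ge0 .
\]
\end{defi}

\begin{theorem}\label{wp}
For each $x\in V$ there is a unique solution $u^x$. With $c=1+\|Q\|^2_{L_2(U,V)}$, for all $x,y\in V$ and $t\ge 0$,
\begin{gather}
\E\|u^x_t\|_V^2+\E\int_0^t\|(u^x_s)'\|_1\,ds\le\|x\|_V^2+ct,\label{energy}\\
\|u^x_t-u^y_t\|^2+2\int_0^tD(u^x_s,u^y_s)\,ds=\|x-y\|^2\quad\text{a.s.}\label{balance}
\end{gather}
\end{theorem}

The proof uses two lemmas. The first is the inequality of \cite[Section 3]{ERS}, stated in expectation and with the $L^1$-norm of the slope kept on the left.

\begin{lemma}\label{key}
For square integrable $V$-valued random variables $u,v$,
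\[
\bigl(\E\|u'-v'\|_1\bigr)^2\le\bigl(1+\E\|u\|_V^2+\E\|v\|_V^2\bigr)\,\E D(u,v).
\]
\end{lemma}

\begin{proof}
By the mean value theorem, for $a,b\in\R$,
\[
(a-b)^2\le(1+a^2+b^2)\,(\arctan a-\arctan b)(a-b).
\]
Put $a=u'$ and $b=v'$, take square roots, integrate over $(0,1)\times\Omega$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Let $e_k(\xi)=\sqrt2\sin(k\pi\xi)$, $H_n=\operatorname{span}\{e_1,\dots,e_n\}$ and $\Pi_nv=\sum_{k\le n}\la v,e_k\ra e_k$. In each of $V$, $H$ and $V^*$, the maps $\Pi_n$ are orthogonal projections converging strongly to the identity. Moreover $\|v-\Pi_nv\|\le\|v\|_V/n$. The Galerkin equation
\begin{equation}\label{galerkin}
u^n_t=\Pi_nx+\int_0^t\Pi_nAu^n_s\,ds+\Pi_nQW_t
\end{equation}
is an SDE in $H_n$ with bounded Lipschitz drift, so it has a unique global solution, with finite moments. The second lemma combines the two basic energy estimates of \cite{ER} and \cite[Section 2]{ERS}.

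\begin{lemma}\label{apriori}
For $x\in V$, $n\ge1$ and $t\ge0$,
\[
\E\|u^n_t\|_V^2+\E\int_0^t\bigl(\|(u^n_s)'\|_1+\|Au^n_s\|^2\bigr)\,ds\le\|x\|_V^2+ct .
\]
\end{lemma}

\begin{proof}
If $v\in H_n$, then $v-v''\in H_n$ and $Av=v''/(1+(v')^2)\in H$. Using $2a\arctan a\ge|a|-1$, we get
\begin{align*}
2\la\Pi_nAv,v\ra_V=2\la Av,v-v''\ra
&=-2\int_0^1v'\arctan v'-2\int_0^1\frac{(v'')^2}{1+(v')^2}\\
&\le1-\|v'\|_1-\|Av\|^2 .
\end{align*}
Now apply the finite dimensional It\^o formula to $\|u^n_t\|_V^2$ and take expectations. The It\^o correction is $t\|\Pi_nQ\|^2_{L_2(U,V)}\le(c-1)t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Fix $T>0$. Constants $C$ depend only on $x$, $Q$ and $T$.

\smallskip\noindent\textbf{Step 1: Cauchy property.}
For $m>n$ let
\[
z=u^n-\Pi_nu^m=(u^n-u^m)+(u^m-\Pi_nu^m).
\]
The noise cancels in $z$, so $z_0=0$ and $\dot z=\Pi_n(Au^n-Au^m)$. Since $z\in H_n$,
\[
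0\le\tfrac12\|z_T\|^2=-\int_0^TD(u^n,u^m)\,dt+\int_0^T\la Au^n-Au^m,u^m-\Pi_nu^m\ra\,dt .
\]
Hence, by Lemma \ref{apriori},
\[
\E\int_0^TD(u^n,u^m)\,dt\le\frac1n\,\E\int_0^T\bigl(\|Au^n\|+\|Au^m\|\bigr)\|u^m\|_V\,dt\le\frac Cn .
\]
Lemmas \ref{key} and \ref{apriori} now give $\int_0^T(\E\|(u^n_t-u^m_t)'\|_1)^2\,dt\le C/n$. Thus $u^n$ converges in $L^1([0,T]\times\Omega;W^{1,1}_0(0,1))$, for every $T$, to a progressively measurable process $\bar u$.

\smallskip\noindent\textbf{Step 2: Passage to the limit.}
The norm $\|\cdot\|_V$, extended by $+\infty$, is lower semicontinuous on $V^*$. So $\bar u\in L^2([0,T]\times\Omega;V)$, by Lemma \ref{apriori} and Fatou's lemma along an a.e.\ convergent subsequence. By \eqref{Acont}, $Au^n$ converges to $A\bar u$ in $L^2([0,T]\times\Omega;V^*)$, and then so does $\Pi_nAu^n$. Therefore \eqref{galerkin} yields
\begin{equation}\label{limit}
u^n_t\longrightarrow u_t:=x+\int_0^tA\bar u_s\,ds+QW_t\quad\text{in }L^2(\Omega;V^*),
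\end{equation}
uniformly in $t\le T$. It follows that $u=\bar u$ a.e., so $u$ satisfies the equation. Applying Fatou's lemma at the fixed time $t$ in Lemma \ref{apriori} gives \eqref{energy}.

\smallskip\noindent\textbf{Step 3: Continuity and uniqueness.}
Recall the deterministic chain rule \cite[\S5.9.2, Theorem 3]{Ev}: if $w\in L^2(0,T;V)$ and $\dot w\in L^2(0,T;V^*)$, then the $V^*$-continuous representative of $w$ is continuous in $H$, and $\|w_t\|^2=\|w_0\|^2+2\int_0^t\la\dot w_s,w_s\ra\,ds$. Applied pathwise to $u-QW$, it shows that $u$ is continuous in $H$. Applied to the difference of any two solutions, it gives \eqref{balance} for all $t$ simultaneously, and hence uniqueness.
\end{proof}

\subsection{\small\sc Generalized solutions and the semigroup}
Let $x\in H$ and choose $x_k\in V$ with $x_k\to x$ in $H$. By \eqref{balance}, the processes $u^{x_k}$ converge in $H$, almost surely and uniformly in time, to a limit $u^x$ which does not depend on the choice of $(x_k)$. This is the generalized solution of \cite{ER}. It satisfies
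\begin{equation}\label{contraction}
\sup_{t\ge0}\|u^x_t-u^y_t\|\le\|x-y\|\quad\text{a.s.},\qquad x,y\in H .
\end{equation}
In particular $P_t\varphi(x)=\E\varphi(u^x_t)$ maps $C_b(H)$ into itself.

The Markov property is inherited from \eqref{galerkin}. Indeed, the Galerkin processes make sense for all $x\in H$ and obey \eqref{contraction}, because $D\geq0$. We have $u^n_t\to u^x_t$ in $L^2(\Omega;H)$: for $x\in V$ this follows from \eqref{limit}, the energy bounds and $\|v\|^2\le\|v\|_{V^*}\|v\|_V$, and for $x\in H$ it follows by density. For bounded Lipschitz $\varphi$, the Galerkin transition operators therefore satisfy $P^n_t\varphi\to P_t\varphi$ pointwise, with $\operatorname{Lip}(P^n_t\varphi)\le\operatorname{Lip}(\varphi)$. Hence the identity $\E[\varphi(u^n_{s+t})\mid\mathcal F_s]=P^n_t\varphi(u^n_s)$ passes to the limit, and $(P_t)$ is a Feller semigroup on $H$.

\section{Ergodicity}\label{secerg}

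\noindent For a function $\varphi$ and a measure $\nu$ on $H$ we write $\la\varphi,\nu\ra=\int\varphi\,d\nu$. The following statement contains \cite[Theorem 4.1]{ER}.

\begin{theorem}\label{main}
Let $Q\in L_2(U,H^1_0(0,1))$. Then $(P_t)$ has exactly one invariant probability measure $\mu$ on $H=L^2(0,1)$. For every Borel probability measure $\nu$ on $H$ and every $\varphi\in C_b(H)$,
\[
\lim_{t\to\infty}\la P_t\varphi,\nu\ra=\lim_{T\to\infty}\frac1T\int_0^T\la P_t\varphi,\nu\ra\,dt=\la\varphi,\mu\ra .
\]
\end{theorem}

Existence is the usual Krylov--Bogoliubov argument. As in \cite{ER}, tightness comes from the $L^1$-bound on the slope, but we need it only for the starting point $0$.

\begin{proposition}\label{exist}
There is an invariant probability measure $\mu$.
\end{proposition}

\begin{proof}
Let $u$ be the solution starting at $0$ and put $\mu_T=\frac1T\int_0^T\PP(u_t\in\cdot\,)\,dt$. The Hilbert cube
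\[
K_R=\{v\in H:\ |\la v,e_k\ra|\le R/k\text{ for all }k\ge1\}
\]
is compact. By an integration by parts, it contains every $v\in V$ with $\|v'\|_1\le R$. So \eqref{energy} and Markov's inequality give $\mu_T(H\setminus K_R)\le c/R$ for all $T$. By Prokhorov's theorem, $\mu_T$ converges weakly to a probability measure $\mu$ along some sequence $T\to\infty$. For $\varphi\in C_b(H)$ and $s\ge0$ we have $P_s\varphi\in C_b(H)$ and $|\la P_s\varphi-\varphi,\mu_T\ra|\le2s\sup|\varphi|/T$. Hence $\mu$ is invariant.
\end{proof}

The next step replaces both the lower bound technique and the moment estimates.

\begin{proposition}\label{sync}
For all $x,y\in H$, $\ \E\|u^x_t-u^y_t\|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{contraction} and the density of $V$ in $H$, we may assume $x,y\in V$. Put $\delta(t)=\E\|u^x_t-u^y_t\|$ and $M=1+\|x\|_V^2+\|y\|_V^2$. By \eqref{poincare}, Lemma \ref{key} and \eqref{energy},
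\[
\delta(t)^2\le(M+2ct)\,\E D(u^x_t,u^y_t).
\]
By \eqref{balance}, $\delta$ is nonincreasing and the total dissipation is at most $\frac12\|x-y\|^2$. Therefore
\[
\delta(T)^2\int_0^T\frac{dt}{M+2ct}\le\E\int_0^TD(u^x_t,u^y_t)\,dt\le\frac12\|x-y\|^2 .
\]
The integral on the left diverges as $T\to\infty$, so $\delta(T)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu$ from Proposition \ref{exist}, and let $\varphi$ be bounded and Lipschitz. By Proposition \ref{sync}, $P_t\varphi(x)-P_t\varphi(y)\to0$ for all $x,y\in H$. Invariance of $\mu$ and dominated convergence give
\[
\la P_t\varphi,\nu\ra-\la\varphi,\mu\ra=\iint\bigl(P_t\varphi(x)-P_t\varphi(y)\bigr)\,\nu(dx)\,\mu(dy)\longrightarrow0 .
\]
By the portmanteau theorem, the convergence extends to all $\varphi\in C_b(H)$, and the time averages then have the same limit. If $\nu$ is invariant, then $\la\varphi,\nu\ra=\la P_t\varphi,\nu\ra\to\la\varphi,\mu\ra$, so $\nu=\mu$.
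\end{proof}

\begin{thebibliography}{9}

\bibitem{ER}
A.~Es-Sarhir and M.-K.~von Renesse,
\emph{Ergodicity of stochastic curve shortening flow in the plane},
SIAM J. Math. Anal. \textbf{44} (2012), 224--244. Numbering refers to the March 2010 preprint, arXiv:1003.2074.

\bibitem{ERS}
A.~Es-Sarhir, M.-K.~von Renesse and W.~Stannat,
\emph{Estimates for the ergodic measure and polynomial stability of plane stochastic curve shortening flow},
NoDEA Nonlinear Differential Equations Appl. (2012); arXiv:1008.1961.

\bibitem{Ev}
L.~C.~Evans,
\emph{Partial Differential Equations}, 2nd ed.,
Graduate Studies in Mathematics 19, Amer. Math. Soc., 2010.

\bibitem{GT}
B.~Gess and J.~M.~T\"olle,
\emph{Multi-valued, singular stochastic evolution inclusions},
J. Math. Pures Appl. \textbf{101} (2014), 789--827; arXiv:1112.5672.

\bibitem{KO}
K.~Kawasaki and T.~Ohta,
\emph{Kinetic drumhead model of interface. I},
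Progr. Theoret. Phys. \textbf{67} (1982), 147--163.

\bibitem{KPS}
T.~Komorowski, S.~Peszat and T.~Szarek,
\emph{On ergodicity of some Markov processes},
Ann. Probab. \textbf{38} (2010), 1401--1443.

\bibitem{LT}
W.~Liu and J.~M.~T\"olle,
\emph{Existence and uniqueness of invariant measures for stochastic evolution equations with weakly dissipative drifts},
Electron. Commun. Probab. \textbf{16} (2011), 447--457; arXiv:1109.2437.

\bibitem{SST}
F.~Seib, W.~Stannat and J.~M.~T\"olle,
\emph{Stability and moment estimates for the stochastic singular $\Phi$-Laplace equation},
J. Differential Equations \textbf{377} (2023), 663--693; arXiv:2103.03194.

\end{thebibliography}

\end{document}
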